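\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Corollary}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Th]{Remark}
\newtheorem{definition}[Th]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic torsion of compact hyperbolic orbifolds]
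{An elementary proof of the asymptotics of the analytic torsion for compact hyperbolic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fedosova's asymptotic formula for the analytic torsion of a compact orbifold $\Gamma\bs\HH^{2n+1}$ along a ray of representations. Each conjugacy class of $\Gamma$ contributes one explicit determinant, which we find without the Plancherel formula or any infinite-dimensional representation theory. We also correct the degree of the oscillating term in the case of repeated rotation angles.
\end{abstract}

\maketitle

\section{Introduction}

By the Cheeger--M\"uller theorem, the analytic torsion of a closed odd-dimensional manifold can be computed from a triangulation. Its growth therefore carries information about torsion in the cohomology of arithmetic groups \cite{MM}. For compact hyperbolic manifolds, the growth along rays of representations was determined by M\"uller \cite{Mu} and by M\"uller and Pfaff \cite{MP}. Fedosova \cite{Fe2} extended their result to orbifolds, and Liu \cite{Liu} later treated more general locally symmetric orbifolds.

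The proof in \cite{Fe2} rests on the estimates of \cite{MP}, the Plancherel formula, the Fourier transform of elliptic orbital integrals \cite{Fe1}, the metric invariance of the torsion, and a combinatorial study of the Weyl group. The proof in \cite{Liu} rests on Bismut's formula for orbital integrals. We use none of these. Apart from basic facts about heat kernels and cocompact lattices, we quote only Kuga's formula, Weyl's character formula, and the first fundamental theorem of invariant theory for the orthogonal group.

An elliptic element $\gamma\in\Gamma$ fixes a subspace $\HH^{2q+1}$ and rotates $n-q$ orthogonal normal planes by angles in $(0,\pi]$. Let $r_\theta$ be the number of these angles equal to $\theta$, and put
\begin{equation}\label{D}
D(\gamma):=\binom{q+1}{2}+\binom{r_\pi}{2}+\sum_{0<\theta<\pi}\Big\lfloor \frac{r_\theta^2}{4}\Big\rfloor .
\end{equation}
A \emph{pseudopolynomial of degree at most $D$} is a finite sum $\sum C_{j,k}\,m^je^{im\phi_k}$ with $0\le j\le D$, $C_{j,k}\in\C$ and $\phi_k\in\R$. We prove the following theorem.

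\begin{Th}\label{main}
Let $\Ob=\Gamma\bs\HH^{2n+1}$, $n\ge1$, be a compact hyperbolic orbifold, and let $\tau(m)$ be as in Definition \ref{ray}. Let $\ell_0>0$ be the least translation length of a hyperbolic element of $\Gamma$. For every $C<\ell_0$,
$$\log T_\Ob(\tau(m))=PI(m)+PE(m)+O(e^{-Cm}),\qquad m\to\infty .$$
Here $PI$ is a polynomial of degree $\frac{n^2+n+2}{2}$. The term $PE$ is a sum over the classes of elliptic elements $\gamma\neq1$, and is a pseudopolynomial of degree at most $1+\max_{\gamma} D(\gamma)$.

In particular, suppose that no elliptic element has a repeated rotation angle, or that $n\le 2$. Then the degree of $PE$ is at most $\frac{d^2+d+2}{2}$, where $d$ is the largest dimension of a singular stratum of $\Ob$.
\end{Th}

\begin{remark}
In \cite[Theorem 1.1]{Fe2} the bound $\frac{d^2+d+2}{2}$ is stated for all orbifolds, but its proof \cite[Section 5]{Fe2} assumes that the rotation angles are distinct. This is a real restriction: the bound fails for an orbifold of dimension $7$, see Appendix \ref{app}. Theorem \ref{main} covers all orbifolds. For distinct angles it gives the smaller bound $\frac{q^2+q+2}{2}$, where $2q+1\le d$.
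\end{remark}

The main step is to recover the elliptic orbital integrals from the hyperbolic ones. Let $J_t(g)$ be the orbital integral \eqref{J} of the heat kernel. The eigenvalues of $g+g^{-1}$, for $g\in\SO_0(1,2n+1)$ elliptic or hyperbolic, form $n+1$ equal pairs. Denote them by $z_0,\dots,z_n$, with $z_0$ the largest.

\begin{Th}\label{limit}
For hyperbolic $g$ we have $J_t(g)=R_t(z_0;z_1,\dots,z_n)$, where $R_t$ is a rational function of $z_1,\dots,z_n$ for each fixed $z_0>2$. If $g$ is elliptic, with $z_0=\dots=z_q=2$ and $z_j<2$ for $j>q$, then
$$J_t(g)=\frac{q!}{(-\pi)^q}\,\lim\ \sum_{j=0}^q R_t(y_j;\,y_0,\dots,\widehat{y_j},\dots,y_q,z_{q+1},\dots,z_n).$$
The limit is taken over distinct $y_0,\dots,y_q>2$ tending to $2$.
\end{Th}

Theorem \ref{limit} is a version of Harish-Chandra's limit formula \cite{HC}, but we prove it directly. Integration by parts replaces the heat kernel by a sum of scalar radial kernels multiplied by class functions, and for these the theorem says that a divided difference tends to a derivative.

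The plan of the proof of Theorem \ref{main} is as follows. The heat equation on the line and Weyl's formula express $R_t$ as a quotient of two determinants. By Theorem \ref{limit}, the identity and the elliptic elements contribute confluent limits of this quotient. A Mellin transform gives an exact formula for the torsion, and column operations give the degrees.

Several ingredients are borrowed. The use of the trace formula for the torsion goes back to Fried \cite{Fr}; for exact formulas of this kind see also \cite{Mu} and, for orbifolds, \cite{SY}. The scalar computation in Section \ref{orbital} is of the type introduced by Selberg \cite{Se}. Proposition \ref{hyp} is equivalent to the character computation in \cite[Section 4]{MP}. Cutting the integrals in Lemma \ref{degree} at a common point is an idea of \cite{MP}, also used in \cite{Fe2}. Our contribution is the proof of Theorem \ref{limit} and the treatment of all elliptic classes by a single determinant.

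\subsection*{Structure of the article}
Section \ref{prelim} contains the notation and the facts that we quote. Theorem \ref{limit} is proved in Section \ref{orbital} and Theorem \ref{main} in Section \ref{torsion}. Three lemmas needed there are proved in Section \ref{lemmas}. Appendix \ref{app} contains the example with repeated angles.

\section{Preliminaries}\label{prelim}

\subsection{Lie groups}
Equip $\R^{2n+2}$ with the form $\langle x,x\rangle=x_0^2-x_1^2-\dots-x_{2n+1}^2$. Let $\HH=\HH^{2n+1}$ be the sheet of $\langle x,x\rangle=1$ containing $o=(1,0,\dots,0)$. Put $G=\SO_0(1,2n+1)$, let $K=\SO(2n+1)$ be the stabilizer of $o$, and let $M=\SO(2n)$ act on the last $2n$ coordinates. The representations below factor through $G$. Hence a lattice in $\Spin(1,2n+1)$ may be replaced by its image in $G$, without changing the orbifold or the Laplacians.

Write $G=NAK$ with $A=\{a_r: r\in\R\}$ and $N=\{n_w:w\in\R^{2n}\}$, so that $(a_rb)n_w(a_rb)^{-1}=n_{e^rbw}$ for $b\in M$. The volume element of $\HH$ is $e^{-2nr}dw\,dr$ in the coordinates $n_wa_ro$, and $dw\,dr$ in the coordinates $a_rn_wo$. We give $K$ volume one. The Casimir element $\Omega$ of $G$ is normalized to act on functions on $\HH$ as $\dv\operatorname{grad}$. With $H$ the generator of $A$ and $\Omega_M$ the Casimir element of $M$,
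\begin{equation}\label{casimir}
\Omega\equiv H^2-2nH+\Omega_M \pmod{\mathfrak n\,U(\mathfrak g)} .
\end{equation}

\subsection{Hyperbolic orbifolds}
Let $\Gamma\subset G$ be discrete and cocompact. Each of its elements is conjugate in $G$ to some $g=a_\ell b$, where $\ell\ge0$ and $b\in M$ is block diagonal with rotation angles $\theta_1,\dots,\theta_n$. Such a $g$ is \emph{hyperbolic} if $\ell>0$ and \emph{elliptic} if $\ell=0$; we count the identity as elliptic. The operator $B:=g+g^{-1}$ has the double eigenvalues
$$z_0=2\cosh\ell,\qquad z_j=2\cos\theta_j\quad(1\le j\le n).$$
Order them so that $z_0=\dots=z_q$ and $z_j<z_0$ for $j>q$. Thus $q=0$ for hyperbolic $g$. The span of the first $2q+2$ coordinates meets $\HH$ in the axis or the fixed point set $Y_g\cong\HH^{2q+1}$ of $g$. We use the normal coordinates
\begin{equation}\label{normal}
x=\big(\sqrt{1+|w|^2}\,\eta,\;w\big),\qquad dx=(1+|w|^2)^q\,d\eta\,dw,
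\end{equation}
where $\eta\in Y_g$ and $w=(w_{q+1},\dots,w_n)\in(\R^2)^{n-q}$.

Every conjugacy class of $\Gamma$ has a representative $\gamma$ for which $Y_\gamma$ meets a fixed compact set. By volume growth, there are $O(e^{2nR})$ classes with $\ell\le R$. In particular $\ell_0>0$, and there are finitely many elliptic classes.

\subsection{Representations}
\begin{definition}\label{ray}
Fix integers $\tau_1\ge\dots\ge\tau_{n+1}\ge0$. For $m\ge1$, let $\tau=\tau(m)$ be the irreducible representation of $G$ with highest weight $(m+\tau_1,\dots,m+\tau_{n+1})$, and let $\chi_\tau$ be its character. Adding the half-sum of the positive roots to the highest weight gives
$$\lambda_i:=m+\tau_{i+1}+n-i,\qquad 0\le i\le n .$$
\end{definition}

Put $c_\lambda(2\cos\theta):=2\cos\lambda\theta$. This function is holomorphic near $2$, and it is a polynomial if $\lambda\in\Z$. Write $\Pi(z)=\prod_{i<j}(z_i-z_j)$ for the Vandermonde product of any list of variables.

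We use Weyl's formula in the following form \cite[\S24.2]{FH}. Let $\alpha_1>\dots>\alpha_r>0$ be integers. Consider the two irreducible representations of $\SO(2r)$ with shifted highest weights $(\alpha_1,\dots,\alpha_{r-1},\pm\alpha_r)$. The sum of their characters is $\det(c_{\alpha_i}(z_j))/\Pi(z)$, where $z_j=2\cos\theta_j$, and the two characters agree if some $z_j=2$. The Casimir element acts on both by $\sum\alpha_i^2-\sum_{i<r}i^2$. Hence
\begin{equation}\label{weyl}
2\chi_\tau(b)=\frac{\det(c_{\lambda_i}(z_j))_{0\le i,j\le n}}{\Pi(z_0,\dots,z_n)},\qquad b\in M,\quad z_0=2 .
\end{equation}
Likewise, for $0\le k\le n$ the symmetric polynomial
$$X_k:=\frac{\det(c_{\lambda_i}(z_j))_{i\ne k,\ j\ge1}}{\Pi(z_1,\dots,z_n)}$$
is the sum of two irreducible characters of $M$.

\subsection{Analytic torsion}
Give the flat orbibundle of $\tau|_\Gamma$ its admissible metric \cite{MaMu}, and let $\Delta_p$ be the Hodge Laplacian on $p$-forms with values in it. Let $\zeta_p(s)$ be the zeta function of its nonzero eigenvalues. We put
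$$\log T_\Ob(\tau):=\frac12\sum_p(-1)^pp\,\zeta_p'(0),\qquad \Theta(t):=\sum_p(-1)^pp\,\Tr e^{-t\Delta_p}.$$

Let $\nu_p=\Lambda^p\R^{2n+1}\otimes\tau|_K$. On $\HH$, the $p$-forms are the functions $u$ on $G$ with $u(g\kappa)=\nu_p(\kappa)^{-1}u(g)$ for $\kappa\in K$. Kuga's formula \cite[(6.9)]{MaMu} states that
\begin{equation}\label{kuga}
\Delta_p=-\Omega+\tau(\Omega).
\end{equation}
For bounded smooth $u$, the unique bounded solution of the heat equation on $\HH$ is $\int_GH_t^p(g^{-1}g')u(g')\,dg'$. The heat kernel $H^p_t$ is smooth, decays faster than any exponential of the distance from $o$ to $go$, and satisfies
$$H_t^p(\kappa g\kappa')=\nu_p(\kappa)H^p_t(g)\nu_p(\kappa'),\qquad \kappa,\kappa'\in K;$$
see \cite[Proposition 2.4]{BM} and \cite[Section 3]{MP}. Put
$$k_t:=\sum_p(-1)^pp\,\tr H_t^p .$$
Conjugation by $\diag(1,-1,\dots,-1)$ fixes $K$ pointwise and preserves $\Omega$, so it preserves $H_t^p$. Therefore $k_t$ is invariant under conjugation by the full group $\mathrm O(2n+1)$.

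\subsection{Selberg trace formula}
For a function $f$ on $G$ invariant under conjugation by $K$, write $f(g,x):=f(h^{-1}gh)$, where $ho=x$. Let $g=a_\ell b$. The group $\SO_0(1,2q+1)$ commutes with $g$, so $f(g,x)$ does not depend on the coordinate $\eta$ in \eqref{normal}. Define the class functions
\begin{equation}\label{J}
J_f(g):=\int_{\R^{2n-2q}}f(g,x)\,(1+|w|^2)^q\,dw,\qquad J_t:=J_{k_t}.
\end{equation}
We have $\Theta(t)=\int_\Ob\sum_{\gamma\in\Gamma}k_t(\gamma,x)\,dx$, and unfolding gives
\begin{equation}\label{STF}
\Theta(t)=\sum_{\{\gamma\}}v_\gamma\,J_t(\gamma).
\end{equation}
Here $v_\gamma\in(0,\infty)$ is the volume of the compact quotient of $Y_\gamma$ by the centralizer $\Gamma_\gamma$, divided by the number of elements of $\Gamma_\gamma$ acting trivially on $Y_\gamma$. In particular $v_1=\vol(\Ob)$, and $v_\gamma\le\ell$ for hyperbolic $\gamma$.

\section{Orbital integrals}\label{orbital}

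In this section $t$ and $m$ are fixed. Put
$$\psi_\lambda(2\cosh\ell):=(4\pi t)^{-1/2}\,e^{-t\lambda^2-\ell^2/4t}.$$
The right hand side is even in $\ell$, so $\psi_\lambda$ is holomorphic near $2$.

\subsection{Hyperbolic elements}

\begin{Proposition}\label{hyp}
For hyperbolic $g$,
\begin{equation}\label{R}
J_t(g)=-\frac{\sum_{k=0}^n(-1)^k\psi_{\lambda_k}(z_0)X_k}{\prod_{j\ge1}(z_0-z_j)}
=-\frac{\det\big(\psi_{\lambda_i}(z_0),\,c_{\lambda_i}(z_1),\dots,c_{\lambda_i}(z_n)\big)_{0\le i\le n}}{\Pi(z_0,\dots,z_n)} .
\end{equation}
\end{Proposition}

\begin{proof}
Consider the $N$-invariant forms $u(n_wa_r)=e^{nr}U(r)$. By \eqref{casimir} and \eqref{kuga}, $\Delta_p$ acts on $U$ as $-\partial_r^2+L$, where $L=\tau(\Omega)+n^2-\nu_p(\Omega_M)$. Solve the heat equation for compactly supported $U$, once with $H_t^p$ and once with the Gaussian on $\R$. Comparing the two solutions at the identity gives
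$$e^{-nr}\int_{\R^{2n}}H_t^p(n_wa_r)\,dw=(4\pi t)^{-1/2}e^{-r^2/4t}e^{-tL}.$$

Let $g=a_\ell b$. Integrating $k_t(g,x)$ over $\langle a_1\rangle\bs\HH$, in the coordinates \eqref{normal} and in the coordinates $a_rn_wo$, shows that $J_t(g)=\int k_t(n_w^{-1}gn_w)\,dw$. Now $n_w^{-1}gn_w=n_{(e^\ell b-1)w}\,a_\ell b$ and $\det(e^\ell b-1)=e^{n\ell}\prod_{j\geq1}(z_0-z_j)$. Therefore
$$J_t(g)=\frac{(4\pi t)^{-1/2}e^{-\ell^2/4t}}{\prod_{j\ge1}(z_0-z_j)}\sum_p(-1)^pp\,\tr\big(e^{-tL}\nu_p(b)\big).$$
Since $\det(1-\eps b\,|\,\R^{2n+1})=(1-\eps)\det(1-\eps b\,|\,\R^{2n})$, differentiation at $\eps=1$ gives
$$\sum_p(-1)^pp\,\tr\nu_p(b)=-\chi_\tau(b)\prod_{j\ge1}(2-z_j)=-\sum_k(-1)^kX_k .$$
The second equality is the expansion of \eqref{weyl} along its first column, whose entries all equal $2$. On each irreducible representation of $M$ the operator $L$ is a scalar depending only on that representation. On the two constituents of $X_k$ this scalar is $\sum_i\lambda_i^2-\sum_{i\ne k}\lambda_i^2=\lambda_k^2$. This proves the first equality in \eqref{R}. The second is again an expansion along the first column.
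\end{proof}

\subsection{Proof of Theorem \ref{limit}}
Let $\Sc$ be the space of continuous functions on $[2,\infty)$ that decay faster than any power. Every element of $\Sc$ has a primitive in $\Sc$. For $g\in G$, $B=g+g^{-1}$ and $x\in\HH$, put
$$\mu_j:=\langle B^jx,x\rangle .$$
Thus $\mu_1=2\cosh d(x,gx)$.

By Lemmas \ref{form} and \ref{parts}, $k_t$ has the same orbital integrals as a finite sum of functions
$$f(g,x)=(-\pi)^{-n}\,\chi(g)\,\Phi^{(n)}(\mu_1),\qquad \Phi,\Phi',\dots,\Phi^{(n)}\in\Sc,$$
where $\chi$ is a polynomial in the traces $\tr B^j$. So $\chi$ is a symmetric polynomial in $z_0,\dots,z_n$. A rational function is determined by its values on $[-2,2]^n$, so the assertion is linear, and it suffices to prove it for one such $f$.

In the coordinates \eqref{normal}, with $u_j=|w_j|^2$, we have $\mu_1=z_0+\sum_{j>q}u_j(z_0-z_j)$, and $dw$ becomes $\pi^{n-q}du$. For $y\ge z_0$, integrating in one variable at a time gives
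$$\int_{\R_+^{n-q}}\Phi^{(n-q)}\Big(y+\sum_{j>q}u_j(y-z_j)\Big)du=(-1)^{n-q}F(y),\qquad F(y):=\frac{\Phi(y)}{\prod_{j>q}(y-z_j)} .$$
Differentiate $q$ times in $y$. This produces the factor $(1+\sum u_j)^q$ of \eqref{J}, and so
\begin{equation}\label{scalar}
J_f(g)=(-\pi)^{-q}\,\chi(g)\,F^{(q)}(z_0).
\end{equation}
For hyperbolic $g$ this is $\chi(z_0,\dots,z_n)\Phi(z_0)/\prod_{j\ge1}(z_0-z_j)$, which is rational in $z_1,\dots,z_n$. For elliptic $g$, by the symmetry of $\chi$, the sum in Theorem \ref{limit} is therefore
$$\chi(y_0,\dots,y_q,z_{q+1},\dots,z_n)\sum_{j=0}^q\frac{F(y_j)}{\prod_{i\le q,\ i\ne j}(y_j-y_i)} .$$
The last sum is the $q$-th divided difference of $F$, and it tends to $F^{(q)}(2)/q!$. Comparison with \eqref{scalar} finishes the proof. \qed

\subsection{Elliptic elements}\label{confluent}
Let $\gamma$ be elliptic, with eigenvalue list $z=(z_0,\dots,z_n)$. Let $F_0,\dots,F_n$ be holomorphic near the points $z_j$. Then $\det(F_i(y_j))/\Pi(y)$ is holomorphic near $y=z$; denote its value at $z$ by $W_\gamma(F)$.

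This value is computed by taking divided differences of the columns. If a number $\zeta$ occurs $r$ times in $z$, replace its $r$ columns by the first $r$ Taylor coefficients of the $F_i$ at $\zeta$. The resulting determinant is $W_\gamma(F)$ times a nonzero constant independent of $F$. Any local coordinate at $\zeta$ may be used, since a change of coordinate is an invertible triangular operation on these columns.

\begin{definition}
Given functions $\varphi_\lambda$ holomorphic near $2$, put $F_i=c_{\lambda_i}+\eps\varphi_{\lambda_i}$ near $2$, and $F_i=c_{\lambda_i}$ near the other points $z_j$. Define
$$\delta_\gamma(\varphi):=\partial_\eps\big|_{\eps=0}W_\gamma(F).$$
\end{definition}

Note that $\delta_\gamma(\varphi)$ is a linear function of finitely many Taylor coefficients of the $\varphi_{\lambda_i}$ at $2$. By \eqref{weyl}, $W_\gamma(F)=2\chi_\tau(\gamma)$ at $\eps=0$.

\begin{Corollary}\label{ell}
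For elliptic $\gamma$ we have $J_t(\gamma)=-q!\,(-\pi)^{-q}\,\delta_\gamma(\psi)$.
\end{Corollary}

\begin{proof}
The function $R_t$ is given by \eqref{R}. Determinants and $\Pi$ are both alternating. Hence the $j$-th summand in Theorem \ref{limit} is $-1/\Pi(y)$ times the determinant of $(c_{\lambda_i}(y_l))$ with its $j$-th column replaced by $\psi_{\lambda_i}(y_j)$. Here $y_l=z_l$ for $l>q$, and the quotient is extended by continuity. The sum of these determinants over $j\le q$ is $\partial_\eps|_{\eps=0}\det(F_i(y_l))$.
\end{proof}

\section{Analytic and $L^2$-torsion}\label{torsion}

We first compute the torsion exactly. Put $S_\lambda:=\int_0^\lambda c_u\,du$, so that $S_\lambda(2\cos\theta)=2\sin(\lambda\theta)/\theta$. In the next formula $q$, $\ell$, $z_j$ and $X_k$ are those of $\gamma$.

\begin{Th}\label{exact}
For $m>4n$,
$$\log T_\Ob(\tau(m))=\sum_{\{\gamma\}\ \mathrm{elliptic}}\frac{q!\,v_\gamma}{4(-\pi)^q}\,\delta_\gamma(S)
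\;-\sum_{\{\gamma\}\ \mathrm{hyperbolic}}\frac{v_\gamma}{2\ell}\,\frac{\sum_k(-1)^ke^{-\lambda_k\ell}X_k}{\prod_{j\ge1}(z_0-z_j)} .$$
\end{Th}

\begin{proof}
For hyperbolic $\gamma$ we have
\begin{equation}\label{bounds}
v_\gamma\le\ell,\qquad |X_k(\gamma)|\le X_k(1),\qquad z_0-z_j\ge2\cosh\ell_0-2,\qquad\lambda_k\ge m .
\end{equation}
Moreover $t\lambda_k^2+\ell^2/4t\ge\frac12m\ell+\frac12(tm^2+\ell_0^2/4t)$, and $\sum_{\{\gamma\}}\ell e^{-m\ell/2}<\infty$. By \eqref{R}, the hyperbolic part of \eqref{STF} thus converges absolutely and is $O(t^{-1/2}e^{-(tm^2+\ell_0^2/4t)/2})$. By Corollary \ref{ell}, the elliptic part is a finite linear combination of the functions $t^{-k-1/2}e^{-t\lambda_i^2}$.

So $\Theta(t)\to0$ as $t\to\infty$, which means that $\sum(-1)^pp\dim\ker\Delta_p=0$. Consequently
$$\log T_\Ob(\tau)=\tfrac12\mathcal M\Theta,\qquad \mathcal Mh:=\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}h(t)\,dt ,$$
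with the usual analytic continuation, and $\mathcal M$ may be applied to \eqref{STF} term by term.

For the hyperbolic terms, use
$$\int_0^\infty\psi_\lambda(2\cosh\ell)\,\frac{dt}{t}=\frac{e^{-\lambda\ell}}{\ell}.$$
For the elliptic terms, we apply $\mathcal M$ to each Taylor coefficient of
$$\psi_\lambda(2\cos\theta)=(4\pi t)^{-1/2}e^{-t\lambda^2}e^{\theta^2/4t}.$$
As $\mathcal M(t^{-k-1/2}e^{-t\lambda^2})=\Gamma(-k-\frac12)\lambda^{2k+1}$, the result is
$$\sum_{k\ge0}\frac{\Gamma(-k-\frac12)\,\lambda^{2k+1}\theta^{2k}}{\sqrt{4\pi}\;4^k\,k!}
=-\sum_{k\ge0}\frac{(-1)^k\lambda^{2k+1}\theta^{2k}}{(2k+1)!}=-\tfrac12S_\lambda(2\cos\theta).$$
Hence $\mathcal M\delta_\gamma(\psi)=-\frac12\delta_\gamma(S)$, and Corollary \ref{ell} gives the first sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Theorem \ref{exact}, let $PI(m)$ be the term of the identity and $PE(m)$ the sum of the other elliptic terms. By Weyl's dimension formula, $X_k(1)$ is a polynomial in $m$. So by \eqref{bounds} the hyperbolic sum is at most a polynomial in $m$ times
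$$\sum_{\{\gamma\}\ \mathrm{hyperbolic}}e^{-m\ell}\le e^{-(m-2n-1)\ell_0}\sum_{\{\gamma\}\ \mathrm{hyperbolic}}e^{-(2n+1)\ell}.$$
This is $O(e^{-Cm})$ for every $C<\ell_0$.

By Lemma \ref{degree}, $PE$ is a pseudopolynomial of degree at most $1+\max_{\gamma\neq1} D(\gamma)$. By the same lemma $PI$ is a polynomial, and
$$PI(m)=\frac{n!\,\vol(\Ob)}{2(-\pi)^n}\;m\dim\tau(m)+O(m^{n(n+1)/2}).$$
The dimension of $\tau(m)$ is a positive constant times $\prod_{i<j}(\lambda_i^2-\lambda_j^2)$, which has degree exactly $n(n+1)/2$. So $PI$ has degree $\frac{n^2+n+2}2$.

Finally, let $\gamma\ne1$ be elliptic, so that $d\ge2q+1$. If its rotation angles are distinct, then $1+D(\gamma)=\frac{q^2+q+2}{2}\le\frac{d^2+d+2}{2}$. In general, $q+1$ and the $r_\theta$ form a partition of $n+1$ into at least two parts, and $\lfloor r^2/4\rfloor\le\binom r2$. Hence $D(\gamma)\le\binom n2$. For $n\le2$ this gives $1+D(\gamma)\le2\le\frac{d^2+d+2}{2}$.
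\end{proof}

\begin{remark}
The term $PI(m)$ equals $\frac12\vol(\Ob)\,\mathcal M k_t(1)$, which is by definition the logarithm of the $L^2$-torsion. For example, $n=1$ and $\tau_1=\tau_2=0$ give $PI(m)=-\frac{1}{\pi}\vol(\Ob)(m^2+m+\frac16)$.
\end{remark}

\section{Some technical lemmas}\label{lemmas}

Call a function $f(g,x)$ \emph{elementary} if it has the form $\chi(g)\,P\,\phi(\mu_1)$, where $\chi$ is a polynomial in the traces $\tr B^j$, $P$ is a monomial in $\mu_2,\mu_3,\dots$, and $\phi\in\Sc$.

\begin{Lemma}\label{form}
The function $k_t(g,x)$ is a finite sum of elementary functions.
\end{Lemma}

\begin{proof}
By invariance we may take $x=o$. Write $go=(\omega_0,\omega)$ with $\omega\in\R^{2n+1}$, so that $\mu_1=2\omega_0=2\sqrt{1+|\omega|^2}$. Then $g=h_\omega\kappa$ with
$$h_\omega=\begin{pmatrix}\omega_0&\omega^T\\ \omega&1+\frac{\omega\omega^T}{1+\omega_0}\end{pmatrix},\qquad\kappa=h_{-\omega}g\in K,$$
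and $H^p_t(g)=H^p_t(h_\omega)\nu_p(\kappa)$. The entries of $\nu_p(\kappa)$ are polynomials in those of $\kappa$, hence in those of $g$ and in $(1+\omega_0)^{-1}$.

The entries of $H_t^p(h_\omega)$ are smooth in $\omega$ and span a finite-dimensional $K$-stable space. So their expansions in spherical harmonics are finite sums of terms $Z(\omega)\phi(\mu_1)$, with $Z$ a homogeneous harmonic polynomial. Each $\phi$ decays rapidly because $H_t^p$ does. It is continuous at $\omega=0$ by Taylor's formula, because $Z$ is orthogonal on the unit sphere to all polynomials of lower degree.

Thus $k_t(g)$ is a finite sum of terms $Q(g)\phi(\mu_1)$, with $\phi\in\Sc$ and $Q$ a polynomial in the matrix entries. Averaging over conjugation by $\mathrm O(2n+1)$, we may assume that each $Q$ is invariant.

The first fundamental theorem \cite[Chapter II]{We} says that the polynomial $\mathrm O(2n+1)$-invariants of tensors are spanned by complete contractions with the Euclidean form. On $o^\perp$ this form is $\langle\cdot,o\rangle\langle\cdot,o\rangle-\langle\cdot,\cdot\rangle$. Hence $Q$ is a polynomial in the quantities $\tr g'$ and $\langle g'o,o\rangle$, where $g'$ is a word in $g$ and its adjoint for $\langle\cdot,\cdot\rangle$. On $G$ the adjoint is $g^{-1}$, so $g'=g^j$ for some $j\in\Z$. Finally, $2\tr g^j=\tr c_j(B)$ and $2\langle g^jo,o\rangle=\langle c_j(B)o,o\rangle$.
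\end{proof}

\begin{Lemma}\label{parts}
Let $f$ be elementary. There is a finite sum $f_0$ of elementary functions with $P=1$ such that $J_f(g)=J_{f_0}(g)$ for all elliptic and hyperbolic $g$.
\end{Lemma}

\begin{proof}
Give $\mu_j$ the weight $j$; we argue by induction on the weight of $P$. The vector field $\xi_k(x)=B^kx-\mu_kx$ is tangent to $\HH$. Since $B$ is self-adjoint, differentiation gives
$$\xi_k\mu_j=2(\mu_{j+k}-\mu_j\mu_k),\qquad\dv\xi_k=\tr B^k-(2n+2)\mu_k .$$
If $P\ne1$, write $P=Q\mu_{k+1}$ with $k\ge1$, and choose $\Psi\in\Sc$ with $2\Psi'=\phi$. Then
\begin{equation}\label{div}
\dv\big(Q\,\Psi(\mu_1)\,\xi_k\big)=P\phi(\mu_1)-Q\mu_k\mu_1\phi(\mu_1)+\Psi(\mu_1)\big(\xi_kQ+Q\dv\xi_k\big).
\end{equation}
Absorb all powers of $\mu_1$ into the functions of $\mu_1$. Then every term on the right except the first is a sum of elementary functions of smaller weight than $P$.

It remains to see that the left hand side of \eqref{div} has zero orbital integrals. In the coordinates \eqref{normal} the field $Q\Psi(\mu_1)\xi_k$ is tangent to the fibres $\eta=\mathrm{const}$. It decays rapidly in $w$, since $\mu_1=z_0+\sum_{j>q}(z_0-z_j)|w_j|^2$. So its divergence times $(1+|w|^2)^q$ is the Euclidean divergence of a rapidly decaying $C^1$ field on $\R^{2n-2q}$, and integrates to zero. (If $q=n$, then $\xi_k=0$.)
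\end{proof}

\begin{Lemma}\label{degree}
Let $\gamma\in\Gamma$ be elliptic. Then $\delta_\gamma(S)$ is a pseudopolynomial in $m$ of degree at most $1+D(\gamma)$, and a polynomial if $\gamma=1$. Moreover,
$$\delta_\gamma(S)=2m\,\chi_{\tau(m)}(\gamma)+O(m^{D(\gamma)}).$$
\end{Lemma}

\begin{proof}
Compute $W_\gamma(F)$, for $\varphi=S$, as in Subsection \ref{confluent}. Use the local coordinates $\theta^2$ at $2$, $(\theta-\pi)^2$ at $-2$, and $\theta$ elsewhere. Up to a nonzero factor independent of $m$ and $\eps$, we obtain the determinant whose row for $\lambda=\lambda_i$ has the entries
\begin{equation}\label{columns}
\lambda^{2k}+\eps\int_0^\lambda u^{2k}du\quad(k\le q),\qquad
(-1)^\lambda\lambda^{2k}\quad(k<r_\pi),\qquad
\partial_\theta^k\cos\lambda\theta\quad(k<r_\theta).
\end{equation}
Here $k\ge0$, and there is one block of the last kind for each rotation angle $\theta\in(0,\pi)$. The differences $\lambda_i-m$ are fixed integers, so $\delta_\gamma(S)$ is a pseudopolynomial. For $\gamma=1$ only the first block occurs, and it is a polynomial.

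Within each block, add multiples of earlier columns to later ones so that the entries become
$$(\lambda^2-m^2)^k+\eps\int_0^\lambda(u^2-m^2)^kdu,\qquad(-1)^\lambda(\lambda^2-m^2)^k,\qquad
(m^2-\lambda^2)^{\lfloor k/2\rfloor}\,\partial_\theta^{\,k-2\lfloor k/2\rfloor}\cos\lambda\theta .$$
For the last block we used $(\partial_\theta^2+m^2)\cos\lambda\theta=(m^2-\lambda^2)\cos\lambda\theta$. Now $\lambda^2-m^2=O(m)$. So at $\eps=0$ these entries are $O(m^k)$, $O(m^k)$ and $O(m^{\lceil k/2\rceil})$, respectively. Since $\sum_{k<r}\lceil k/2\rceil=\lfloor r^2/4\rfloor$, the exponents add up to $D(\gamma)$. In particular $\chi_\tau(\gamma)=O(m^{D(\gamma)})$.

The derivative at $\eps=0$ is a sum of $q+1$ determinants. In the $k$-th of them, column $k$ of the first block is replaced by
$$\int_0^m(u^2-m^2)^kdu+\int_m^\lambda(u^2-m^2)^kdu .$$
The second integral is $O(m^k)$ and contributes $O(m^{D(\gamma)})$. The first is the same in every row, so it is a multiple of the column $k=0$, which consists of ones. It therefore contributes nothing for $k\ge1$. For $k=0$ it contributes $m$ times the determinant at $\eps=0$, that is, $2m\chi_\tau(\gamma)$. This proves the asymptotic formula.

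Thus $\delta_\gamma(S)=O(m^{1+D(\gamma)})$. The rotation angles of $\gamma$ are rational multiples of $\pi$, so $\delta_\gamma(S)$ is a polynomial on each residue class modulo some integer. The growth bound is therefore a bound on the degree.
\end{proof}

\appendix
\section{An orbifold with repeated rotation angles}\label{app}

We show that the bound $1+\max D(\gamma)$ of Theorem \ref{main} can be attained, and that it cannot in general be replaced by $\frac{d^2+d+2}{2}$. Nothing above depends on this appendix.

Let $\Lambda$ consist of the matrices over $\Z[\sqrt2]$ in the identity component of the orthogonal group of $\sqrt2x_0^2-x_1^2-\dots-x_{2n+1}^2$. After rescaling $x_0$, this is a cocompact lattice in $G$ \cite{Bo}. It contains the half-turn $\iota=\diag(1,1,-1,\dots,-1)$. Let $\Gamma$ be the subgroup of elements congruent to $1$ or to $\iota$ modulo $4n+5$.

Two congruent elements $g,g'\in\Lambda$ of finite order have the same trace. Indeed, $(\tr g-\tr g')/(4n+5)$ is an algebraic integer all of whose conjugates have absolute value less than $1$. So if $g\in\Gamma$ has finite order, then either $g=1$, or $g^2=1$ and $\tr g=\tr\iota$. Hence every elliptic element $\gamma\ne1$ of $\Gamma$ has $q=0$ and $r_\pi=n$. The singular set of $\Ob$ consists of closed geodesics, so $d=1$ and $\frac{d^2+d+2}2=2$.

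Take $\tau_1=\dots=\tau_{n+1}$, so that the $\lambda_i$ are consecutive integers. By \eqref{columns}, $\delta_\gamma(S)$ is a nonzero constant, the same for all these $\gamma$, times the determinant with rows
$$\big(\lambda_i,\ (-1)^{\lambda_i},\ (-1)^{\lambda_i}\lambda_i^2,\ \dots,\ (-1)^{\lambda_i}\lambda_i^{2n-2}\big).$$
In the expansion along the first column all terms have the same sign. As the $v_\gamma$ are positive, there is a constant $c\ne0$ with
$$PE(m)=c\,(-1)^{nm}\sum_{k=0}^n\lambda_k\prod_{i<j,\ \ i,j\ne k}(\lambda_i^2-\lambda_j^2).$$
This has degree exactly $1+\binom n2=1+D(\gamma)$. For odd $n\ge3$ the degree is at least $4$, and the factor $(-1)^m$ prevents any part of $PE$ from being absorbed into the polynomial $PI$.

\begin{thebibliography}{MaMu}

\bibitem[BM]{BM} D. Barbasch and H. Moscovici, \emph{$L^2$-index and the Selberg trace formula}, J. Funct. Anal. \textbf{53} (1983), 151--201.

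\bibitem[Bo]{Bo} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem[Fe1]{Fe1} K. Fedosova, \emph{The twisted Selberg trace formula and the Selberg zeta function for compact orbifolds}, arXiv:1511.04208.

\bibitem[Fe2]{Fe2} K. Fedosova, \emph{On the asymptotics of the analytic torsion for compact hyperbolic orbifolds}, arXiv:1511.04281.

\bibitem[Fr]{Fr} D. Fried, \emph{Analytic torsion and closed geodesics on hyperbolic manifolds}, Invent. Math. \textbf{84} (1986), 523--540.

\bibitem[FH]{FH} W. Fulton and J. Harris, \emph{Representation theory. A first course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[HC]{HC} Harish-Chandra, \emph{A formula for semisimple Lie groups}, Amer. J. Math. \textbf{79} (1957), 733--760.

\bibitem[Liu]{Liu} B. Liu, \emph{On full asymptotics of real analytic torsions for compact locally symmetric orbifolds}, Anal. PDE \textbf{17} (2024), 1261--1329.

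\bibitem[MM]{MM} S. Marshall and W. M\"uller, \emph{On the torsion in the cohomology of arithmetic hyperbolic $3$-manifolds}, Duke Math. J. \textbf{162} (2013), 863--888.

\bibitem[MaMu]{MaMu} Y. Matsushima and S. Murakami, \emph{On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann. of Math. \textbf{78} (1963), 365--416.

\bibitem[Mu]{Mu} W. M\"uller, \emph{The asymptotics of the Ray--Singer analytic torsion of hyperbolic $3$-manifolds}, in: Metric and differential geometry, Progr. Math. 297, Birkh\"auser, 2012; arXiv:1003.5168.

\bibitem[MP]{MP} W. M\"uller and J. Pfaff, \emph{On the asymptotics of the Ray--Singer analytic torsion for compact hyperbolic manifolds}, Int. Math. Res. Not. (2013); arXiv:1108.2454.

\bibitem[Se]{Se} A. Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc. \textbf{20} (1956), 47--87.

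\bibitem[SY]{SY} S. Shen and J. Yu, \emph{Flat vector bundles and analytic torsion on orbifolds}, arXiv:1704.08369.

\bibitem[We]{We} H. Weyl, \emph{The classical groups. Their invariants and representations}, Princeton University Press, 1946.

\end{thebibliography}

\end{document}
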